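\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}

\newcommand{\epsc}{\varepsilon_{\mathrm c}}
\newcommand{\epsf}{\varepsilon_{\mathrm f}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}

\title{Interactive Proofs of Proximity for Hamming Weight\\ with Subpolynomial Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the communication needed to verify the Hamming weight of an $n$-bit string with tolerance gap $g$. Couteau, Melissaris, and Paris gave a doubly-sublinear interactive proof of proximity with $O(1/g)$ verifier queries and $O(1/g^2)$ honest-prover queries, both optimal, and $\Ot(1/g)+O(\log n)$ bits of communication.

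We keep both query bounds and reduce the communication to $g^{-o(1)}+O(\log n)$. For every $\alpha>0$, a constant number of rounds suffices for communication $g^{-\alpha}+O(\log n)$. Soundness is unconditional, and local computation is unrestricted. The main tool is a short interactive commitment to a long table of approximate values.

We also prove that the exponent cannot reach zero in any fixed number of rounds, for verifiers whose messages and query positions do not depend on the input: with $r$ rounds and $O(1/g)$ queries, the prover must send $\Omega_r(g^{-1/(2r)})$ bits. For one-round Arthur--Merlin protocols of this kind, the tight bound is $\Theta(1/g)$.
\end{abstract}

\section{Introduction}

In an interactive proof of proximity (IPP)~\cite{EKR04,RVW13}, a verifier reads a few bits of an input and uses an untrusted prover to check that the input is close to having a property. In a doubly-sublinear IPP (dsIPP)~\cite{AGR25}, the honest prover also reads only a small part of the input.

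Couteau, Melissaris, and Paris~\cite{CMP26} showed that many audits of machine learning models reduce to verifying a Hamming weight, and they settled the query complexity of this problem. For tolerance gap $g$, their verifier makes $O(1/g)$ queries and their honest prover makes $O(1/g^2)$. A simple spot-check already achieves these bounds, so the gain in their main theorem is in communication, which drops from order $1/g^2$ to $\Ot(1/g)$, plus $O(\log n)$ bits to describe a sample.

\subsection{Our Focus: The Cost of Communication}

Two different methods lead to the bound $\Ot(1/g)$. Protocols designed for Hamming weight~\cite{RVW13,AGR25} follow $1/g$ random paths in a tree of partial sums. The general IPP of~\cite{RR20}, applied to a sample of length $1/g^2$, sends a checksum long enough to correct the $1/g$ bits that a false claim changes. This suggests a question.
\begin{quote}
\emph{Does a query-optimal verifier need communication polynomial in $1/g$?}
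\end{quote}

\subsection{Overview of Results}

The answer is no. Table~\ref{tab} compares our bounds with those of~\cite{CMP26}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every $\alpha>0$, Hamming weight has a constant-round tolerant dsIPP with $O(1/g)$ verifier queries, $O(1/g^2)$ honest-prover queries, and $g^{-\alpha}+O(\log n)$ communication. With a growing number of rounds, the communication is $g^{-o(1)}+O(\log n)$.
\end{theorem}

Call a verifier \emph{oblivious} if its messages and query positions do not depend on the answers to its queries. All verifiers in Table~\ref{tab} are oblivious.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
If an oblivious $r$-round verifier for Hamming weight makes $q$ queries and receives $c$ bits, then $q(c+1)^{2r}=\Omega_r(1/g^2)$. For one-round Arthur--Merlin protocols, $q(c+1)=\Omega(1/g^2)$.
\end{theorem}

Thus, for oblivious query-optimal verifiers, the best exponent of $1/g$ in the communication is positive for each number of rounds and tends to zero as that number grows.

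\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
&Verifier queries&Communication&Rounds\\
\midrule
\cite{CMP26}&$O(1/g)$&$\Ot(1/g)$&$O(\log(1/g))$\\
\cite{CMP26}&$O(1/g)$&$\Ot(g^{-1-2/r})$&$r$\\
\cite{CMP26}&$\Ot(g^{-4/3})$&$\Ot(g^{-4/3})$&$1$\\
\midrule
Theorem~\ref{thm:main}&$O(1/g)$&$g^{-\alpha}$, any $\alpha>0$&$O_\alpha(1)$\\
Proposition~\ref{prop:one}&$O(1/g)$&$O(1/g)$&$1$\\
\bottomrule
\end{tabular}
\caption{In every row the honest prover makes $O(1/g^2)$ queries. An additive $O(\log n)$ is omitted from the communication.}
\label{tab}
\end{table}

\paragraph{Committing to approximate values.}
A short checksum binds the prover to a table, provided that this table differs from the true one in few rows. To make the differences sparse, we round the partial sums of the input. The difficulty is that a long table has many entries close to a rounding boundary. The prover can change these by lying about very few input bits, and so escape the checksum.

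We therefore round groups of entries in several independent ways, and use for each group a rounding whose boundary is far away. To fix these choices, the prover commits to the approximate distances to the boundaries. These distances are Lipschitz functions of the input and form a much shorter table, so we can recurse.

\paragraph{Reaching the optimal query count.}
These commitments verify the weight with slightly too many queries. We use them instead to force a false claim to be spread over many blocks. The verifier can then keep a random fraction of the blocks with almost no loss in relative error.

\subsection{Discussion and Perspectives}

\paragraph{Computation.}
We bound queries, communication, and rounds. Our rounding maps have exponentially large descriptions, so we do not match the polynomial running times of~\cite{CMP26}. The improvement is asymptotic and applies only to very small gaps.

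\paragraph{Perspectives.}
We do not determine the optimal communication within $g^{-o(1)}$, and it may be polylogarithmic. The exact exponent for a given number of rounds, and a lower bound for adaptive verifiers, also remain open.

\subsection{Further Related Work}

\paragraph{Checksums and approximate verification.}
The folding argument in Lemma~\ref{lem:fold} is due to~\cite{RVW13}. Checksums serve as weak commitments in~\cite{RRR16}, and they fix the inputs of nested IPPs in~\cite{CKX26}. Under a cryptographic assumption, the query--communication trade-off of~\cite{RR20} is essentially optimal for general languages~\cite{KR15}. We go below it by using the Lipschitz structure of sums. Approximate sum-check protocols~\cite{BDGIKT25,HX26} address a different setting, in which the verifier has inexact access to a polynomial.

\paragraph{Rounding.}
Random rounding to make approximate values reproducible goes back at least to~\cite{SZ99}. Our rounding maps are the exponential-shift decompositions of~\cite{MPX13}; see also~\cite{Fil19}. Our addition is the recursive commitment to their margins.

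\paragraph{Lower bounds.}
Trade-offs for non-interactive proofs of Hamming weight appear in~\cite{GR15}. Lemma~\ref{lem:junta} follows the outline of Kane's bound for intersections of halfspaces~\cite{Kan14}, replacing monotonicity by a dimension argument in the style of Smolensky~\cite{Smo93}. Lower bounds for any number of rounds were recently proved for Forrelation~\cite{BHNST26}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and Definitions}

For $x\in\{0,1\}^n$, let $|x|=\sum_i x_i$ and $\wt(x)=|x|/n$. Fix $0\le\epsc<\epsf\le1$, and put $g=\epsf-\epsc$. In an \emph{$(\epsc,\epsf)$-IPP for Hamming weight}, both parties receive a claim $\sigma$ and query access to $x$. If $|\wt(x)-\sigma/n|\le\epsc$, the honest prover is accepted with probability at least $2/3$. If $|\wt(x)-\sigma/n|>\epsf$, every prover is accepted with probability at most $1/3$.

A round is a verifier message followed by a prover message. Communication counts both directions. A one-round protocol is \emph{Arthur--Merlin} if the verifier's message contains all its coins.

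\subsection{Two Standard Reductions}

\paragraph{Sampling.}
As in the Sample-And-Verify protocol of~\cite{CMP26}, we replace $x$ by a sample $y$ of $N_0\ge100/g^2$ of its bits. Call the sample \emph{good} if $|\wt(y)-\wt(x)|\le g/4$. By Chebyshev's inequality, independent uniform positions give a good sample with probability at least $0.96$. By Hoeffding's inequality and a union bound over $x$, some fixed list of $O(n)$ tuples of positions has at least $95\%$ good members for every $x$. The verifier names a random member with $O(\log n)$ bits. The honest prover reads $y$ and nothing else.

\paragraph{Short verifier messages.}
A protocol with an oblivious verifier is a game tree. At a verifier node, the next message is drawn from its distribution given the transcript. After the last round, the verifier's coins are drawn given the transcript, and it makes its queries. None of these distributions depends on the input. The \emph{value} of a node is the largest acceptance probability a prover can achieve from it. The next lemma is Newman's argument~\cite{New91}.

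\begin{lemma}\label{lem:newman}
In an oblivious $r$-round protocol on $N$-bit inputs, each verifier message can be shortened to $O(\log(2Nr))$ bits. The value on each input changes by at most $0.01$, and the other costs do not increase.
\end{lemma}

\begin{proof}
Consider a node at which the verifier sends a message. By Hoeffding's inequality, it has a multiset of $O(Nr^2)$ children whose average value is within $0.01/r$ of its own value, simultaneously for all $2^N$ inputs. The verifier names a random member of this multiset. By backward induction, the errors add up to at most $0.01$.
\end{proof}

We apply the lemma to the protocol on $y$, where the honest prover knows the whole input and can play optimally. Until then, we count only the prover's bits.

\section{Commitments to Approximate Tables}\label{sec:commit}

\paragraph{Parameters.}
Fix an integer constant $\kappa\ge60$. Let $A$ be an integer that is sufficiently large in terms of $\kappa$, and put
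\[
K=A^\kappa,\qquad H=\kappa^2,\qquad N_0=A^H=K^\kappa,\qquad
k=\lceil\log_2^2A\rceil,\qquad \I=\{0,\dots,N_0\}.
\]
Input strings have length $N\le N_0$, a power of $A$. Let $\F$ be a prime field with $N_0^2\le|\F|\le2N_0^2$. A \emph{table} is a matrix over $\F$. Elements of $\I$ are stored in binary, one bit per entry.

The notation $\Ot$ now hides factors $(\log A)^{O_\kappa(1)}$. An event is \emph{unlikely} if its probability is $\Ot(1/A)$, so a union of $\Ot(1)$ unlikely events is unlikely. A protocol \emph{checks} a statement if rejection is unlikely when the statement is true and the prover is honest, and acceptance is unlikely when it is false.

All protocols below are oblivious and have $O_\kappa(1)$ rounds. Queries, and rejections based on them, can be postponed to the end. Branches of a protocol run in parallel with independent coins. This preserves the soundness of each branch, since a prover could simulate the others.

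\subsection{Checksums and Local Checks}

\begin{definition}[Commitment]
A \emph{commitment} consists of a commit protocol and an opening protocol. The latter takes a linear equation in the entries of a table and may be run many times. Outside an unlikely event in the commit protocol, we require the following.
\begin{itemize}
\item \emph{Completeness.} The honest prover is not rejected and obtains an \emph{honest table}. Its opening of any equation true for this table is unlikely to be rejected.
\item \emph{Binding.} For any prover, either the commit protocol rejects, or its transcript and the input determine a \emph{bound table}. An opening of any equation false for this table is unlikely to be accepted, whatever the prover does.
\end{itemize}
Stated costs bound the commit protocol and each opening.
\end{definition}

Several equations can be opened at once by taking a random linear combination. A table sent in full is trivially a commitment. In soundness arguments, the name of a committed table refers to the bound table.

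For a matrix $Y$ with rows indexed by $[A]^h$, let $\widehat Y$ be its \emph{low-degree extension}: the vector-valued polynomial on $\F^h$, of degree less than $A$ in each variable, with $\widehat Y(j)=Y_j$. We use the sum-check protocol~\cite{LFKN92}. For an $h$-variate polynomial of individual degree $D$, it reduces a claimed sum over $[A]^h$ to a claimed value at one point, using $O(h)$ rounds and $O(hD)$ field elements. A false claim is rejected or remains false, except with probability $hD/|\F|$.

\begin{lemma}[Local checks]\label{lem:local}
Let $Z$ have at most $N_0$ rows and $w=\Ot(A)$ columns. Suppose each column consists of specified entries of one of $O(1)$ committed tables. With $\Ot(A^2)$ bits and one opening per table, the verifier can check either of the following:
\begin{enumerate}
\item[(a)] $\sum_j a_jP(Z_j)=v$, for a given vector-valued polynomial $P$ of degree $\Ot(A)$;
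\item[(b)] every row of $Z$ belongs to a given set $B\subseteq\{0,1\}^w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a random linear combination makes $P$ scalar-valued. Pad the number of rows to a power of $A$, using repeated rows with coefficient zero. Run sum-check on $\widehat a(\xi)P(\widehat Z(\xi))$, which has individual degree $\Ot(A^2)$. At the final point, the prover sends $\widehat Z(\xi)$. The verifier tests the final value against this vector and opens its coordinates, each of which is linear in one table.

For (b), let $P$ consist of the polynomials $X_i^2-X_i$ and the multilinear extension of $1-\mathbf 1_B$. Apply (a) with uniformly random $a_j$ and $v=0$.
\end{proof}

A \emph{piece equation} for a matrix $Y$ is a statement $\sum_{j\in S}a_jY_j=v$ about a set $S$ of its rows.

\begin{lemma}[Checksum commitment]\label{lem:fold}
Let $Y$ have $m=A^h\le N_0$ rows and $\Ot(A)$ columns, and let $d\ge1$ be an integer. Suppose the verifier can check piece equations for $Y$. Then there is a commitment whose honest table is $Y$ and whose bound table differs from $Y$ in fewer than $d$ rows. It uses $\Ot(dA^2)$ bits, and each opening checks $\Ot(1)$ piece equations. Each of their sets $S$ is chosen with fresh coins, has size $\Ot(m/d)$, and contains any fixed row with probability $\Ot(1/d)$.
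\end{lemma}

\begin{proof}
\textbf{Commit.} At most $(m|\F|)^{2d}\le|\F|^{3d}$ nonzero vectors in $\F^m$ have at most $2d$ nonzero entries. The extension of each vanishes at a random point with probability at most $hA/|\F|\le|\F|^{-1/2}$. We can therefore fix $7d$ points such that none of these extensions vanishes on all of them.

The prover sends the values of $\widehat Y$ at these points. At most one matrix has the values sent and differs from $Y$ in fewer than $d$ rows. That matrix is the bound table. If there is none, the bound table is $Y$.

\textbf{Open.} Sum-check on $\langle\widehat C(\xi),\widehat Y(\xi)\rangle$ reduces an equation $\sum_j\langle C_j,Y_j\rangle=v$ to one more claimed value of $\widehat Y$. Let $\mathcal E$ be the system of all $7d+1$ claimed values. The verifier rejects whenever a system arising in the protocol is satisfied by no matrix.

Split $Y$ by the first digit of the row index into $Y^1,\dots,Y^A$. For each point $(\xi_1,\xi')$ of $\mathcal E$, the prover sends all the values $\widehat{Y^a}(\xi')$, and the verifier tests them against $\mathcal E$ by interpolation. This gives a system $\mathcal E_a$ for each $Y^a$.

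For every power of two $i\le A$, the verifier chooses a uniform set $J\subseteq[A]$ of size $\min\{A,\lceil kA/i\rceil\}$ and uniform coefficients $\gamma_a\in\F$. The parties repeat the splitting step on $\sum_{a\in J}\gamma_aY^a$, with the corresponding combination of claimed values. After $h$ steps there are $\Ot(1)$ branches. Each ends in a piece equation on a set $S=J_1\times\dots\times J_h$, which contains any fixed row with probability $|S|/m$. The verifier checks those with $|S|\le k^{2h}m/d$. Completeness and the costs are immediate.

\textbf{Binding.} Let $\delta$ be the least number of rows of $Y$ that must change to satisfy $\mathcal E$. If the opened equation is false for the bound table, then $\delta\ge d$ outside an unlikely event.

Define $\delta_a$ likewise for $(Y^a,\mathcal E_a)$. Concatenating corrections gives $\sum_a\delta_a\ge\delta$. By sorting the $\delta_a$, we find a power of two $i$ such that at least $i$ of them are at least $\delta/(i(1+\log_2A))$. The corresponding $J$ contains such an index $a$, except with probability $e^{-k}$.

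Fix the other coefficients. At most one value of $\gamma_a$ gives a combined distance below $\delta_a/2$. Indeed, subtracting the corrections for two such values and rescaling would correct $Y^a$ in fewer than $\delta_a$ rows. Since $|J|/A\le2k/i$, the new distance is, outside an unlikely event, at least
\[
\frac{\delta}{2i(1+\log_2A)}\ \ge\ \frac{\delta|J|}{Ak^2}.
\]
Thus some branch ends at distance at least $d|S|/(mk^{2h})>0$. Its matrix has one row, so this distance equals $1$. Its equation is therefore false, and is among those checked.
\end{proof}

\subsection{Stable Rounding}

For a map $Q\colon\I^D\to\I^D$, the \emph{margin} $\mu_Q(w)$ is the $\ell_1$-distance from $w$ to the nearest $w'$ with $Q(w')\ne Q(w)$, capped at $N_0$. The margin is $1$-Lipschitz in $\ell_1$. This is the triangle inequality when $Q(w)=Q(w')$. Otherwise, both margins are at most $\|w-w'\|_1$.

\begin{lemma}\label{lem:round}
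Let $D\le kA$ and $0<\tau\le N_0$. There is a random map $Q\colon\I^D\to\I^D$ such that, for each $w$, we always have $\|Q(w)-w\|_\infty\le\tau$, and $\Pr[\mu_Q(w)>\tau/k]\ge1/2$.
\end{lemma}

\begin{proof}
Put $\beta=k/(8\tau)$, and draw independent exponential variables $E_z$ of rate $1$ for $z\in\I^D$. Let $Q_0(w)$ be the $z$ minimizing $T_z=E_ze^{\beta\|z-w\|_1}$. Set $Q(w)=Q_0(w)$ if $\|Q_0(w)-w\|_\infty\le\tau$, and $Q(w)=w$ otherwise.

Fix $w$. The variable $T_z$ has rate $\lambda_z=e^{-\beta\|z-w\|_1}$. Put $\Lambda=\sum_z\lambda_z$. The minimizer has the product distribution $\lambda_z/\Lambda$, so
\[
\Pr[\|Q_0(w)-w\|_\infty>\tau/2]\le D(N_0+1)e^{-k/16}=o(1).
\]
The probability that the minimum is smaller than every other $T_z$ by a factor exceeding $e^{1/4}$ is
\[
\sum_z\frac{\lambda_z}{\lambda_z+e^{1/4}(\Lambda-\lambda_z)}\ge e^{-1/4}>\frac34.
\]
Moving $w$ by at most $\tau/k$ in $\ell_1$ changes each $T_z$ by a factor at most $e^{1/8}$. With probability at least $1/2$, therefore, $Q_0$ is constant on this ball and within $\tau$ of each of its points. Then $Q$ is constant there too.
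\end{proof}

\subsection{The Round-And-Commit Protocol}

We need a class of tables that contains both partial sums and margins.

\begin{definition}[Layers]
A \emph{layer} on $x\in\{0,1\}^N$ partitions the positions into blocks and assigns a \emph{feature} $f_j\in\I^k$ to each block $j$. The layer of height $0$ has singleton blocks and $f_j=(x_j,0,\dots,0)$.

A layer of height $\ell+1$ is obtained by partitioning the blocks of a layer of height $\ell$ into ordered \emph{groups} of $A$ blocks. Let $w_G\in\I^{kA}$ be the concatenation of the features in a group $G$. This group becomes a block with feature $\Phi(w_G)$, where $\Phi\colon\I^{kA}\to\I^k$ satisfies
\[
\|\Phi(w)-\Phi(w')\|_\infty\le\|w-w'\|_1.
\]
Both parties know the groups and $\Phi$.
\end{definition}

Heights are at most $H$. Taking $\Phi$ to add the first coordinates, capped at $N_0$, gives \emph{weight layers}, whose features are the weights of their blocks. Restricting a layer to $A^i$ of its blocks gives a layer on a substring.

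A row for block $j$ is \emph{$\tau$-accurate} if it encodes a vector of $\I^k$ within $\ell_\infty$-distance $\tau$ of $f_j$. A \emph{$(\tau,E)$-commitment} to a layer has one row per block. Every row of its honest table is $\tau$-accurate, as are all but at most $E$ rows of its bound table.

\begin{protocol}[Round-And-Commit]\label{prot:commit}
\emph{Input:} a layer with $m=A^i$ blocks on $N$ bits.\\
\emph{Parameters:} $\tau$, a power $R$ of $A$, $\tau'=\tau/A^2$, and $\tau_i=\tau(8k)^{i-H}$.\\
\emph{Subroutine:} $(\tau',0)$-commitments to layers on $N/R$ bits, called \emph{fine commitments}.
\begin{enumerate}
\item If $m\le RA^2$, the prover sends all the features, and the protocol ends.
\item Divide the blocks into groups of $A$. The verifier sends independent maps $Q_1,\dots,Q_k$ from Lemma~\ref{lem:round}, with accuracy $\tau_i/2$. They define a \emph{helper layer} with features
\[
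(\mu_{Q_1}(w_G),\dots,\mu_{Q_k}(w_G)).
\]
\item Run this protocol on the helper layer, obtaining a table $u$. Let $t(u_G)$ be the first index of a largest coordinate of $u_G$, or $1$ if this row is not a valid encoding. Let $Y$ be the matrix whose row $G$ encodes $Q_{t(u_G)}(w_G)$.
\item Commit to $Y$ by Lemma~\ref{lem:fold}, with $d=RA^3$. Reading each of its rows as $A$ rows, one per block, gives the output table $z$.

Whenever an opening calls for a piece equation on $S$, extend $S$ to a $1/R$ fraction of the groups. Obtain a fine commitment $\widetilde w$ to the input layer on these groups, and check
\[
\sum_{G\in S}a_G\,Q_{t(u_G)}(\widetilde w_G)=v.
\]
This uses Lemma~\ref{lem:local}(a), where $P$ is the multilinear extension of the map $(u_G,\widetilde w_G)\mapsto Q_{t(u_G)}(\widetilde w_G)$ on binary encodings, defined arbitrarily on invalid ones.
\item The verifier chooses a uniform $1/R$ fraction of the groups and obtains a fine commitment to the input layer on them. By Lemma~\ref{lem:local}(b), it checks that each of their rows in $z$ encodes a vector within $\ell_\infty$-distance $\tau_i/2+\tau'$ of the corresponding fine row.
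\end{enumerate}
\end{protocol}

\begin{lemma}[Few inaccurate rows]\label{lem:few}
Let $A^2\le\tau\le N_0$. If fine commitments cost $q$ queries and $c$ bits, then Protocol~\ref{prot:commit} is a $(\tau,RA^2)$-commitment costing $\Ot(q)$ queries and $\Ot(c+RA^5)$ bits. For $N\le RA^2$ it needs no subroutine and makes no queries.
\end{lemma}

\begin{proof}
We show by induction on $i$ that it is a $(\tau_i,RA^2)$-commitment. The case in Step~1 is immediate. Otherwise, put $\rho=\tau_i/(2k)=4\tau_{i-1}$. For large $A$, we have $kA\tau'\le\rho/2$.

Except with probability $N_02^{-k}$, every group has margin greater than $\rho$ for some $Q_t$. If $u_G$ is $\tau_{i-1}$-accurate, the selected map then has margin greater than $\rho/2$ at $w_G$. A fine table satisfies $\|\widetilde w_G-w_G\|_1\le kA\tau'$. Hence
\begin{equation}\label{eq:stable}
Q_{t(u_G)}(\widetilde w_G)=Q_{t(u_G)}(w_G)
\quad\text{whenever $u_G$ is $\tau_{i-1}$-accurate.}
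\end{equation}

\textbf{Completeness.} All honest helper rows are accurate. By~\eqref{eq:stable}, the checks in Step~4 pass. The honest $z$ is $\tau_i/2$-accurate, so Step~5 passes too.

\textbf{Binding.} By induction, $u$ has at most $RA^2$ inaccurate rows. Both $u$ and $Y$ are fixed before the checksum is sent. A set $S$ chosen in an opening meets these rows with probability $\Ot(RA^2/d)=\Ot(1/A)$. When it avoids them, \eqref{eq:stable} shows that Step~4 checks exactly the required piece equation for $Y$. Lemma~\ref{lem:fold} therefore binds the prover to a table $z$ before Step~5.

Suppose more than $RA$ groups contain a row of $z$ that is not $\tau_i$-accurate. Step~5 selects one of them except with probability $e^{-A}$. The statement checked there is then false, because $\tau_i/2+2\tau'\le\tau_i$. In the remaining case, $z$ has at most $RA^2$ inaccurate rows.

\textbf{Complexity.} A commit or an opening uses $\Ot(dA^2)$ bits of its own, and $\Ot(1)$ calls to the helper and fine commitments. These calls form a constant number of parallel batches. The recursion has depth at most $H$.
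\end{proof}

\begin{lemma}[No inaccurate rows]\label{lem:none}
Under the same assumptions, and with the same asymptotic costs, every layer on $N$ bits has an $(RA^4\tau,0)$-commitment.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:few} to the layer and to each layer beneath it. By Lemma~\ref{lem:local}(b), check that all rows are valid encodings, that all coordinates at height $0$ are at most $\tau+1$, and that every group satisfies
\begin{equation}\label{eq:check}
\bigl\|z_G-\Phi((z_j)_{j\in G})\bigr\|_\infty\le(kA+1)\tau.
\end{equation}
The honest tables satisfy these conditions. Suppose the bound tables do too, and put $e_j=\|z_j-f_j\|_\infty$. At height $0$ we have $e_j\le\tau+1$. The Lipschitz condition and~\eqref{eq:check} give
\begin{equation}\label{eq:error}
e_G\le(2kA+1)\tau+k\sum_{j\in G:\ e_j>\tau}e_j.
\end{equation}
Let $T_\ell$ be the sum of the errors exceeding $\tau$ at height $\ell$. It has at most $RA^2$ terms, and the groups are disjoint. Thus
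\[
T_0\le RA^2(\tau+1),\qquad T_{\ell+1}\le RA^2(2kA+1)\tau+kT_\ell.
\]
Every error is therefore $\Ot(RA^3\tau)$, which is at most $RA^4\tau$.
\end{proof}

\begin{proposition}\label{prop:commit}
For $1\le L\le N_0$, every layer on $N$ bits has an $(L,0)$-commitment costing at most $K^8N/L$ queries and $\Ot(KA^5)$ bits.
\end{proposition}

\begin{proof}
Put $L_s=(KA^6)^s$. For $L_s\le N_0$, we construct $(L_s,0)$-commitments with $\Ot(N/K^s)$ queries, for all $N$ and all layers. For $s=0$, the verifier reads the input and decides equations about the true features itself. The inductive step is Lemma~\ref{lem:none} with $R=K$ and $\tau=A^2L_{s-1}$.

Take the largest $s$ with $L_s\le L$. Then $s<\kappa$, so the recursion has constant depth. Moreover $K^s>L/(KA^{6(s+1)})\ge L/K^7$, which gives the query bound.
\end{proof}

In particular, these costs suffice to accept a correct weight and reject one that is wrong by more than $2L$. The verifier obtains a commitment to the weight layer with one block, and checks that the committed number is within $L$ of the claim.

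\section{A dsIPP for Hamming Weight with Subpolynomial Communication}

We first remove the factor $K^8$ from the query bound. We then give the one-round protocol and the lower bounds. The \emph{error} of a claim $|x|=\sigma$ is $\bigl|\sigma-|x|\bigr|$.

\subsection{The Commit-And-Shrink Protocol}

\begin{protocol}[Commit-And-Shrink]\label{prot:shrink}
\emph{Input:} $x\in\{0,1\}^N$ and a claim $|x|=\sigma$.\\
\emph{Parameters:} $K^{27}\le L\le N$, $\tau=L/K^{16}$, $\Delta=L/K^{15}$, $R=K^{26}$, and $m=RA^3$.
\begin{enumerate}
\item Start at height $0$. While the current layer has more than $m$ blocks, obtain a $(\tau,RA^2)$-commitment to it by Lemma~\ref{lem:few}, with fine commitments from Proposition~\ref{prop:commit}. \emph{After} each commitment, the verifier chooses a uniform partition into groups, which defines the next weight layer.
\item For the layer with $m$ blocks, the prover sends the exact weights $\sigma_1,\dots,\sigma_m$. The verifier requires $\sum_j\sigma_j=\sigma$. It runs the checks from the proof of Lemma~\ref{lem:none} on all the tables, including this last one.
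\item The verifier samples $m/K^{24}$ blocks independently and uniformly. It tests the claimed weight of their concatenation by Proposition~\ref{prop:commit}, with accuracy $\Delta$.
\item The verifier samples $m/K$ blocks independently and uniformly. The output is their concatenation, of length $N/K$, and the sum of their claimed weights.
\end{enumerate}
\end{protocol}

\begin{lemma}\label{lem:shrink}
Protocol~\ref{prot:shrink} uses $\Ot(N/(KL))$ queries and $\Ot(K^{27})$ bits. Outside an unlikely event, the honest prover turns a true claim into a true claim. For any prover, outside an unlikely event, a claim with error at least $L$ is rejected or becomes a claim with error at least $(1-1/K)L/K$.
\end{lemma}

\begin{proof}
\textbf{Completeness.} The honest tables pass every check, and each $\sigma_j$ is correct.

\textbf{Soundness.} Each table in Step~1 has at most a $1/A$ fraction of inaccurate rows, and these are fixed before the groups are chosen. A given group contains $k$ or more of them with probability at most $\binom Ak A^{-k}\le1/k!$. It is therefore unlikely that any group does.

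If the statements checked in Step~2 are true, \eqref{eq:error} now shows that the largest error $M_\ell$ at height $\ell$ satisfies
\[
M_0\le\tau+1,\qquad M_{\ell+1}\le(2kA+1)\tau+k^2M_\ell.
\]
Let $b_j$ be $\sigma_j$ minus the true weight of block $j$. It follows that $|b_j|=\Ot(A\tau)$, so $|b_j|\le\Delta$, while $|\sum_jb_j|\ge L$. Let $v$ be the variance of $b_j$ for uniform $j$.

Suppose $mv\le L^2/K^4$. The signed error in Step~4 has mean at least $L/K$ in absolute value, and variance at most $L^2/K^5$. By Chebyshev's inequality, it is within $L/K^2$ of its mean except with probability $1/K$.

Suppose instead that $mv>L^2/K^4$. The signed error in Step~3 has standard deviation at least $L/K^{14}=K\Delta$. Its summands are independent and bounded by $\Delta$. By the Berry--Esseen theorem, it lies in $[-2\Delta,2\Delta]$ with probability $O(1/K)$. Acceptance in Step~3 is therefore unlikely.

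\textbf{Complexity.} A fine commitment costs at most $K^8(N/R)/(\tau/A^2)\le N/(KL)$ queries. Step~3 costs $O(K^8(N/K^{24})/\Delta)=O(N/(KL))$. The communication is $\Ot(RA^5)$.
\end{proof}

\begin{theorem}[Subpolynomial communication]\label{thm:main}
For every $\alpha\in(0,1]$ there are $r$ and $g_0>0$ such that, for every $n$ and every gap $g\le g_0$, Hamming weight has an oblivious $r$-round $(\epsc,\epsf)$-IPP with:
\begin{itemize}
\item at most $10/g$ verifier queries;
\item at most $200/g^2$ honest-prover queries;
\item at most $g^{-\alpha}+O(\log n)$ bits of communication, with an absolute implied constant.
\end{itemize}
Consequently, the same query bounds can be achieved with communication $g^{-o(1)}+O(\log n)$ as $g\to0$. The protocols are doubly sublinear when $1/g^2=o(n)$.
\end{theorem}

\begin{proof}
Take $\kappa=\lceil60/\alpha\rceil$ and $A=\lceil(100/g^2)^{1/H}\rceil$. For small $g$, we have $100/g^2\le N_0\le200/g^2$.

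The verifier chooses a sample $y$ of length $N_0$, and the prover claims its weight $\sigma_y$. The verifier requires $|\sigma_y/N_0-\sigma/n|\le\epsc+g/4$. Starting from $L=gN_0/2$, the parties run Protocol~\ref{prot:shrink} and replace $L$ by $(1-1/K)L/K$, for as long as $L\ge K^{27}$. After at most $\kappa$ iterations, they hold a claim $|x'|=\sigma'$ on $N$ bits, with $L<K^{27}$ and $N/L\le3/g$.

The verifier rejects unless $\sigma'\in\{0,\dots,N\}$. The prover commits to the one-column matrix $x'$ by Lemma~\ref{lem:fold}, with $d=K^{28}$. Piece equations are checked by reading their bits. The verifier checks that the committed string $z$ is Boolean and has weight $\sigma'$.

Finally, the verifier sends $\lceil3N/L\rceil$ independent uniform positions $j_t$ and coefficients $a_t\in\F$. The prover sends a value $v$. The verifier tests $\sum_ta_tx'_{j_t}=v$ by queries, and opens $\sum_ta_tz_{j_t}=v$.

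\textbf{Completeness.} On a good sample, the honest claim passes the first test, and all later claims are true. The rejection probability is at most $0.05+o(1)$.

\textbf{Soundness.} On a good sample, any $\sigma_y$ passing the first test has error at least $gN_0/2$. By Lemma~\ref{lem:shrink}, we may assume that the final claim has error at least $L$. A Boolean $z$ of weight $\sigma'$ then differs from $x'$ in at least $L$ positions. One of them is sampled except with probability $e^{-3}$. The two sums then differ except with probability $1/|\F|$. The acceptance probability is at most $0.05+e^{-3}+o(1)$.

\textbf{Complexity.} The last test makes at most $9/g+1$ queries. All other steps together make $\Ot(1/(Kg))=o(1/g)$. Apply Lemma~\ref{lem:newman} to the protocol on $y$; both errors remain below $1/3$. Apart from naming the sample, the communication is $\Ot(K^{28}A^2)$. For small $g$ this is at most $K^{29}=N_0^{29/\kappa}\le g^{-\alpha}$.

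The constants in the query bounds do not depend on $\alpha$. Letting $\alpha$ tend to zero sufficiently slowly with $g$ gives the bound $g^{-o(1)}$.
\end{proof}

\subsection{One-Round Protocol}

The next protocol applies the set lower bound idea of Goldwasser and Sipser~\cite{GS86} to tuples of positions.

\begin{proposition}\label{prop:one}
Hamming weight has an oblivious Arthur--Merlin $(\epsc,\epsf)$-IPP with $O(1/g)$ verifier queries, $O(1/g^2)$ honest-prover queries, and $O(1/g+\log n)$ communication.
\end{proposition}

\begin{proof}
Take a sample $y$ of length $\lceil100/g^2\rceil$, and put $\theta=\sigma/n-\epsc-g/4$. We give a test that accepts $\wt(y)\ge\theta$ and rejects $\wt(y)<\theta-g/2$. It is omitted if $\theta\le0$. The verifier also runs it on the complement of $y$, with claim $n-\sigma$.

Put $p=(1+\theta)/2$ and $\ell=\lceil12/g\rceil$. A \emph{trial} is, with equal probability, the constant $1$ or the bit at a uniform position of $y$. Along with the sample, the verifier describes $\lceil3p^{-\ell}\rceil$ independent $\ell$-tuples of trials. The prover names a tuple consisting of ones, and the verifier reads it. Since $p\ge1/2$, the name takes at most $\ell+2$ bits.

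If $\wt(y)\ge\theta$, such a tuple exists except with probability $e^{-3}$. If $\wt(y)<\theta-g/2$, one exists with probability at most $4p^{-\ell}(p-g/4)^\ell\le4e^{-3}<0.2$. Sampling and Lemma~\ref{lem:newman} add at most $0.06$ to each error.
\end{proof}

\subsection{Optimality}

We first bound how quickly the probability of a union of local events can change with the bias of the bits. Write $\Pr_p$ and $\E_p$ for independent bits of mean $p$.

\begin{lemma}\label{lem:junta}
Let $F=F_1\cup\dots\cup F_M\subseteq\{0,1\}^n$, where membership in $F_a$ depends on a set $S_a$ of at most $q$ coordinates. For $p\in[1/2,3/4]$,
\[
\Bigl|\frac{d}{dp}\Pr\nolimits_p[F]\Bigr|\le6\sqrt{q\ln(M+1)}.
\]
\end{lemma}

\begin{proof}
We first prove
\begin{equation}\label{eq:level}
\bigl|\E_{1/2}[\mathbf 1_F(x)(|x|-n/2)]\bigr|\le\sqrt{(q/2)\ln(M+1)}.
\end{equation}
By complementing all bits, it suffices to bound the expectation from above.

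\textbf{Standard monomials.} Order the real monomials $x_U=\prod_{i\in U}x_i$ by degree, and then lexicographically. For $C\subseteq\{0,1\}^n$, let $\Sm(C)$ consist of those $U$ for which $x_U$, restricted to $C$, is not a combination of earlier monomials. These monomials form a basis of the functions on $C$, so $|\Sm(C)|=|C|$. The family $\Sm(C)$ grows with $C$. It is closed under taking subsets, since multiplying a relation for $x_U$ by $x_i$, with $i\notin U$, gives one for $x_{U\cup\{i\}}$.

Suppose $C$ depends only on $S$. At most $|C|/2^{n-|S|}$ members of $\Sm(C)$ lie inside $S$, because their monomials are independent on the projection of $C$. Counting and closure under subsets then give
\begin{equation}\label{eq:cylinder}
U\in\Sm(C)\iff U\cap S\in\Sm(C).
\end{equation}

\textbf{A basis supported on $F$.} Let $C_a$ be the complement of $F_a$, and put
\[
B_a=F_a\setminus\bigcup_{b<a}F_b,\qquad
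\mathcal U_a=\Sm(C_a\cup B_a)\setminus\Sm(C_a).
\]
Then $|\mathcal U_a|=|B_a|$. For $U\in\mathcal U_a$, subtract from $x_U$ its expression on $C_a$ in earlier monomials of $\Sm(C_a)$. The result $P_{a,U}$ has degree $|U|$ and vanishes on $C_a$. For fixed $a$, these polynomials are independent on $C_a\cup B_a$, hence on $B_a$. They vanish on $B_b$ for $b>a$. Together they are therefore $|F|$ independent polynomials vanishing outside $F$.

A multilinear polynomial of degree at most $j$ is determined by its values on $\{|x|\le j\}$. So at most $|F\cap\{|x|\le j\}|$ of our polynomials have degree at most $j$. As this holds for every $j$,
\begin{equation}\label{eq:degrees}
\sum_{x\in F}|x|\le\sum_a\sum_{U\in\mathcal U_a}|U|.
\end{equation}

\textbf{Bounding the degrees.} For $i\notin S_a$, removing $i$ from a member of $\mathcal U_a$ gives another member, by~\eqref{eq:cylinder} and closure under subsets. Thus $i$ lies in at most half of the members.

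For uniform $U\subseteq[n]$, the variable $X=|U\cap S_a|-|S_a|/2$ satisfies $\E e^{tX}\le e^{qt^2/8}$. Put $\pi_a=|B_a|/2^n$, ignoring empty $B_a$. Jensen's inequality gives $\E[X\mid U\in\mathcal U_a]\le qt/8+\ln(1/\pi_a)/t$ for every $t>0$. Optimizing $t$ and using~\eqref{eq:degrees}, the expectation in~\eqref{eq:level} is at most
\[
\sum_a\pi_a\sqrt{(q/2)\ln(1/\pi_a)}
\le\sqrt{(q/2)\sum_a\pi_a\ln(1/\pi_a)}
\le\sqrt{(q/2)\ln(M+1)}.
\]

\textbf{Other biases.} The derivative equals $\sum_i\E_p[\partial_i\mathbf 1_F]$, where $\partial_if$ is the value at $x_i=1$ minus the value at $x_i=0$. Generate $x$ by fixing each bit to $1$ with probability $2p-1$ and choosing the free bits uniformly. Each restriction of $F$ satisfies the hypothesis. Since $\E_{1/2}[\partial_if]=4\,\E_{1/2}[f(x)(x_i-1/2)]$, the sum over its free coordinates is at most four times the bound in~\eqref{eq:level}, in absolute value. Each coordinate is free with probability $2-2p\ge1/2$, independently of the others. Averaging gives the bound $8\sqrt{(q/2)\ln(M+1)}$.
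\end{proof}

\begin{theorem}[Communication lower bounds]\label{thm:lower}
Let $\epsf\le1/8$, and let $n$ be even and sufficiently large in terms of $g$. Suppose an oblivious $r$-round $(\epsc,\epsf)$-IPP for Hamming weight makes at most $q$ verifier queries, and its prover sends at most $c$ bits. Then
\[
q(c+1)^{2r}=\Omega_r(1/g^2).
\]
If the protocol is Arthur--Merlin, then $q(c+1)=\Omega(1/g^2)$.
\end{theorem}

\begin{proof}
We may assume $q\le1/g^2$. Fix $\sigma=n/2$, and let $\val(x)$ be the value of the game. Put $p_0=1/2+\epsc$ and $p_1=p_0+2g\le3/4$. Soundness gives $\E_{p_1}\val\le1/3+o(1)$ as $n\to\infty$.

Let $x'$ be uniform of weight $\lfloor p_0n\rfloor$, so that it is a completeness instance. Draw an independent binomial weight with parameters $(n,p_0)$, and flip uniformly chosen zeros or ones of $x'$ to reach it. The resulting $x$ has independent bits of mean $p_0$. Given $x'$, each position is flipped with probability $O(n^{-1/2})$. Running the honest strategy for $x'$ on input $x$ shows that $\E_{p_0}\val\ge2/3-O(q/\sqrt n)$. Hence
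\begin{equation}\label{eq:gap}
\E_{p_0}\val-\E_{p_1}\val\ge1/4.
\end{equation}

In an Arthur--Merlin protocol with its coins fixed, the inputs on which some message is accepted form a union of fewer than $2^{c+1}$ sets, each depending on at most $q$ coordinates. Integrating Lemma~\ref{lem:junta} and averaging over the coins gives $1/4\le12g\sqrt{q(c+1)}$.

In general, we collapse the rounds in the manner of Babai and Moran~\cite{BM88}. Draw the first verifier message. At every later verifier node, including the final choice of coins, keep only $T$ independently drawn children. The resulting tree has at most $r(2^{c+1}T)^r$ such nodes.

Fix $x$. For a suitable $T=O_r(c+1)$, Hoeffding's inequality and a union bound show the following with probability at least $0.99$: at each of these nodes, the retained children have average original value within $0.01/r$ of the node's original value. By backward induction, the expected value of the sampled game is within $0.02$ of $\val(x)$. So some sampled tree satisfies~\eqref{eq:gap} with $1/5$ in place of $1/4$.

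A strategy in this tree specifies at most $rT^{r-1}$ messages and reaches $T^r$ leaves. For each $\theta$, the inputs with value greater than $\theta$ thus form a union of at most $M=2^{(c+1)rT^{r-1}}$ sets, each depending on at most $qT^r$ coordinates. Applying Lemma~\ref{lem:junta} and integrating over $p$ and $\theta$ gives
\[
\frac15\le12g\sqrt{qT^r\ln(M+1)}=O_r\bigl(g\sqrt q\,(c+1)^r\bigr).\qedhere
\]
\end{proof}

For $q=O(1/g)$, the prover's message in Proposition~\ref{prop:one} therefore has optimal length among oblivious Arthur--Merlin protocols. Likewise, the number of rounds in Theorem~\ref{thm:main} must be at least $1/(2\alpha)$.

\section{Application to Model Evaluation}

In the gray-box model of~\cite{CMP26}, the parties can run a generator $G\colon\{0,1\}^\ell\to\mathcal X$ on tapes of their choice, and can query an evaluation rule $f\colon\mathcal X\to\{0,1\}$. The claim concerns the mean of $f(G(\omega))$ for uniform $\omega$. Their protocol communicates $\Ot(1/g)+O(\ell)$ bits.

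\begin{corollary}
This claim can be verified with tolerance gap $g$ using $O(1/g)$ verifier calls to $G$ and $f$, $O(1/g^2)$ honest-prover calls, and $g^{-o(1)}+O(\ell)$ bits of communication.
\end{corollary}

\begin{proof}
As observed in~\cite{CMP26}, the mean is the relative weight of the $2^\ell$-bit string $(f(G(\omega)))_\omega$, and each bit costs one call to each oracle. Apply Theorem~\ref{thm:main}.
\end{proof}

\section*{AI disclosure}
The results and the text of this paper were produced by an AI model (Claude).

\end{document}
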